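\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\pearl}{\operatorname{pearl}}
\newcommand{\Rop}{\operatorname{Rop}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Lower bounds for links in sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ball number of a link is the least number of non-overlapping round balls, of arbitrary radii, whose tangencies realize the link. We prove that the arc index of every link is less than ten times its ball number. Hence the ball number of a nontrivial nonsplittable alternating link is comparable to its crossing number, which is the order of growth conjectured by Ram\'irez Alfons\'in and Rasskin. The same holds for almost all prime knots. We also bound the ball number from below by a multiple of the hyperbolic volume, and by a multiple of the $3/4$ power of the crossing number, this exponent being optimal. Finally, we construct links for which unequal balls save an unbounded factor over equal balls and over ropelength.
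\end{abstract}

\maketitle

\section{Introduction}
Every link occurs in the tangency graph of some sphere packing, and one would like to know how many spheres this takes. Upper bounds have been obtained from circle packings \cite{RR1} and from Apollonian packings \cite{RR2}. The difficulty with lower bounds is that the radii are arbitrary. A packing has no preferred scale, so the lattice and volume arguments used for thick knots do not apply directly. In this paper we prove lower bounds that hold for all choices of radii.

\subsection{Main results}
A \emph{necklace representation} of a link $L$ is a packing of round balls together with disjoint cycles of its tangency graph that realize $L$. The \emph{ball number} $\ball(L)$ is the least number of balls in such a packing. We write $\crn(L)$ for the crossing number and $\alpha(L)$ for the arc index. Our main result (Theorem \ref{thm:arc}) is that every link satisfies
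\[
\alpha(L)<10\ball(L).
\]
The proof turns the necklace into vertical segments and horizontal arcs, and then reads an arc presentation from a randomly placed Hilbert curve. This curve behaves in the same way at all scales, so each ball contributes a bounded number of arcs on average, whatever its radius.

\subsubsection{Alternating links}
The Hopf link has ball number $8$, and the trefoil has ball number between $9$ and $12$ (see \cite{Maehara}). Ram\'irez Alfons\'in and Rasskin \cite{RR1} proved $\ball(L)\le5\crn(L)$ for nontrivial nonsplittable links. They conjectured that $5$ can be replaced by $4$, with equality for alternating links. In \cite{RR2} they proved the conjectured inequality for a family of alternating algebraic links and pointed out the lack of nontrivial lower bounds. The evident one is the stick number, for which Negami's estimate \cite{Negami} gives the order $\crn(L)^{1/2}$.

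We show (Corollary \ref{cor:alt}) that every nontrivial nonsplittable alternating link satisfies
\[
\tfrac1{10}\bigl(\crn(L)+2\bigr)<\ball(L)\le5\crn(L).
\]
Thus the alternating part of the conjecture is correct up to a constant factor. We do not address the value $4$ of the constant.

The closest earlier result is Diao's theorem that the ropelength $\Rop(K)$ of an alternating knot is at least proportional to its crossing number \cite{Diao2}, which builds on \cite{Diao1}. A link in the cubic lattice is a necklace of equal balls, and lattice length is at most a constant multiple of ropelength \cite{DEJ}. Our inequality therefore contains Diao's, apart from the value of the constant. It also answers the question, raised in the introduction of \cite{RR1}, of whether linear growth persists when the balls may be unequal.

\subsubsection{Arbitrary links}
For every link we prove $\ball(L)\ge c\crn(L)^{3/4}$, where $c>0$ is an absolute constant and the exponent is optimal (Theorem \ref{thm:cr}). This extends the law of Buck and Simon for thick knots \cite{BS}. We also show that a necklace of $n$ balls fits in a triangulation with $O(n)$ tetrahedra (Theorem \ref{thm:tri}). It follows that hyperbolic volume is at most linear in the ball number, and that ball number and crossing number are comparable for almost all prime knots (Corollaries \ref{cor:vol} and \ref{cor:count}).

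\subsubsection{Equal and unequal balls}
One might hope to deduce these bounds by replacing a necklace with a comparable number of equal balls. This is impossible. There are links with ball number $n$, for arbitrarily large $n$, that require at least $cn(\log n)^{1/3}$ equal balls and as much ropelength (Theorem \ref{thm:gap}).

\subsection{Organization of the paper}
Section \ref{sec:back} collects the facts we need about necklaces, arc presentations and Hilbert polygons.

Section \ref{sec:arc} proves the bound on the arc index and applies it to alternating links.

Sections \ref{sec:cr} and \ref{sec:tri} treat the crossing number and triangulations of arbitrary links.

Section \ref{sec:gap} compares equal and unequal balls. The last four sections are independent of one another.

\section{General background}\label{sec:back}
The letters $c,C$ denote positive absolute constants, which may change from line to line. The constants implicit in $O(\cdot)$ are also absolute.

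\subsection{Necklaces}
A \emph{necklace} is a family $B_1,\dots,B_n$ of closed round balls in $\R^3$ with disjoint interiors, partitioned into cyclic chains of at least three balls in which consecutive balls are tangent. Other tangencies are allowed and ignored. Joining consecutive centers gives a polygonal link, the \emph{thread}.

Let $c_i$ and $r_i$ be the center and radius of $B_i$, and let $p_i,q_i$ be the points where it touches its two neighbors. No point lies in three balls. Hence $p_i\ne q_i$, and the thread meets $B_i$ exactly in the segments $[c_i,p_i]$ and $[c_i,q_i]$, which we call the \emph{spokes} of $B_i$.

Two unknotted arcs with the same ends in a $3$-ball are isotopic relative to the boundary. We may therefore replace the spokes of each ball by any unknotted arc from $p_i$ to $q_i$ without changing the link type. In particular, packings that contain half-spaces, as in \cite{RR2}, reduce to ours by an orientation-preserving M\"obius transformation.

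\begin{lem}\label{lem:pack}
The balls of a necklace that meet a given ball of radius $R$ satisfy $\sum_i\min(r_i,R)^3\le27R^3$.
\end{lem}
\begin{proof}
Each of them contains a ball of radius $\min(r_i,R)$ that meets the given ball. These smaller balls have disjoint interiors and lie in a ball of radius $3R$.
\end{proof}

\subsection{Arc presentations}
Let $\Delta$ be a disk, let $\mathbb D$ be the unit disk, and write
\begin{equation}\label{eq:book}
S^3=(\partial\mathbb D\times\Delta)\cup(\mathbb D\times\partial\Delta).
\end{equation}
The standard open book has binding $\{0\}\times\partial\Delta$ and pages $(\{x\}\times\Delta)\cup([0,x]\times\partial\Delta)$, where $x\in\partial\mathbb D$ and $[0,x]$ is a radius of $\mathbb D$. An \emph{arc presentation} of a link is a representative made of finitely many arcs, properly embedded in distinct pages. The \emph{arc index} $\alpha(L)$ is the least possible number of arcs \cite{Cromwell}. It is unchanged by taking the mirror image.

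Morton and Beltrami \cite{MB} proved that $\alpha(L)-2$ is at least the spread of the Kauffman polynomial $F_L(a,z)$ in the variable $a$. Together with Thistlethwaite's work \cite{Thistle}, this gives
\begin{equation}\label{eq:alt}
\alpha(L)\ge\crn(L)+2\qquad\text{for every nonsplittable alternating link }L.
\end{equation}

\subsection{Tiles and Hilbert polygons}\label{sec:hilbert}
The two \emph{medians} of a closed square cut it into four equal squares, its \emph{children}. Starting from a square $S$ and iterating, we obtain the \emph{tiles} of $S$. There are $4^m$ tiles of generation $m$. Two tiles are either nested or have disjoint interiors. If two tiles meet, their intersection contains a corner of the smaller one.

Hilbert's construction \cite{Hilbert} orders the tiles of generation $m$ with three properties: consecutive tiles share a side, the first and last tiles lie at corners of $S$, and the tiles inside any tile of an earlier generation are consecutive. Join the centers in this order, and join the first and last centers to $\partial S$ by perpendicular segments. We obtain a simple polygonal arc $\Gamma$ such that:
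\begin{itemize}
\item[(H)] for each tile $T$ of generation at most $m$, the set $\Gamma\cap T$ is a single properly embedded arc in $T$, and it contains no corner of $T$.
\end{itemize}
Inside each tile of generation $m$ we can reroute $\Gamma$ through one prescribed interior point, and (H) still holds.

\section{Arc presentations from necklaces}\label{sec:arc}

\begin{thm}\label{thm:arc}
Every link $L$ satisfies $\alpha(L)<10\ball(L)$.
\end{thm}

We prepare the proof with three lemmas. Fix a necklace of $n$ balls representing $L$.

\subsection{Upright representations}
Let $\varpi:\R^3\to\R^2$ be the vertical projection. We say that the necklace is in \emph{general position} if its centers have distinct heights $z_1,\dots,z_n$ and its $n$ points of contact between consecutive balls have distinct projections. Almost every rotation of the necklace has this property.

Assume general position. Let $D_i$ be the open disk $\varpi(\operatorname{int}B_i)$, let $o_i$ be its center, and put $a_i=\varpi(p_i)$ and $b_i=\varpi(q_i)$. No spoke is horizontal, so $a_i,b_i\in D_i$.

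Choose any simple polygonal arc $\gamma_i\subset D_i$ from $a_i$ to $b_i$. Replace the spokes of $B_i$ by the arc that goes vertically from $p_i$ to $(a_i,z_i)$, follows $\gamma_i\times\{z_i\}$, and goes vertically to $q_i$. This arc is properly embedded in $B_i$, and we claim that it is unknotted. If $\gamma_i$ is straight, the arc is planar. In general, a compactly supported isotopy of $D_i$ fixing $a_i$ and $b_i$ straightens $\gamma_i$. Tapering this isotopy off in a thin horizontal slab gives an isotopy of $B_i$ that fixes the two vertical pieces, which proves the claim.

The vertical pieces of consecutive balls join into a single segment. We thus obtain a representative of $L$ made of $n$ vertical segments and the $n$ horizontal arcs $\gamma_i\times\{z_i\}$.

\begin{lem}\label{lem:book}
Let $S$ be a square containing all the $\overline{D_i}$ in its interior. Let $\Gamma$ be a properly embedded polygonal arc in $S$ passing through all the points $a_i,b_i$. Suppose that each $\gamma_i\cap\Gamma$ is finite and divides $\gamma_i$ into $k_i$ subarcs. Then $\alpha(L)\le k_1+\dots+k_n$.
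\end{lem}
\begin{proof}
Put $N=\sum k_i$, and call the $N$ horizontal subarcs \emph{chords}. Take a piecewise linear homeomorphism $S\to[-1,1]^2$ that sends $\Gamma$ to the segment $y=0$, and apply it at every height. Now the vertical segments lie in the plane $y=0$. Each chord, apart from its ends, lies in $y>0$ or in $y<0$.

Move the chords vertically by small, distinct amounts, inserting a short vertical segment between consecutive chords of the same $\gamma_i$. The link then consists of $N$ horizontal chords at distinct heights and $N$ vertical segments in the plane $y=0$. After a small perturbation, these segments have distinct $x$-coordinates.

The open horizontal half-plane containing a chord meets no other part of the link. We may therefore replace a chord with ends $(x,0)$ and $(x',0)$ by the path
\[
(x,0)\to(x,\pm1)\to(x',\pm1)\to(x',0)
\]
at the same height and on the same side. The link now lies in $[-1,1]\times\Delta$, where $\Delta=[-1,1]\times[-H,H]$ is a rectangle in the $(y,z)$-plane and $H$ is large. It consists of $N$ arcs, properly embedded in distinct cross-sections $\{x\}\times\Delta$, and of $N$ segments $[x,x']\times\{w\}$, with distinct points $w\in\partial\Delta$.

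Identify $[-1,1]$ with an arc of $\partial\mathbb D$ in \eqref{eq:book}. Push each segment $[x,x']\times\{w\}$ across a sector of the disk $\mathbb D\times\{w\}$, onto the two radii ending at $x$ and $x'$. These disks are pairwise disjoint, so this is an isotopy of the link. The result is an arc presentation with $N$ arcs.
\end{proof}

\subsection{Routing through tiles}
We now choose $\Gamma$ and the arcs $\gamma_i$. Let $S$ be as in Lemma \ref{lem:book}, and assume that none of the points $a_i,o_i,b_i$ lies on the boundary of a tile. Let $\sigma_i$ be the path that goes straight from $a_i$ to $o_i$ and then straight to $b_i$.

A \emph{break} of $\sigma_i$ is a passage through a median of a tile that is not contained in $D_i$. Let $\beta_i$ be the number of breaks. It is finite, because all sufficiently small tiles that meet $\sigma_i$ lie in $D_i$.

\begin{lem}\label{lem:route}
We have $\alpha(L)\le\sum_i(\beta_i+1)$.
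\end{lem}
\begin{proof}
Let $x$ be a point of $\sigma_i$ that is not a break. If $x$ is interior to a tile not contained in $D_i$, then it is interior to one of the children of that tile. Descending from $S$, we find that $x$ is interior to a tile that is maximal among those contained in $D_i$. These maximal tiles have disjoint interiors, so $\sigma_i$ stays in one of them between consecutive breaks. Hence there are tiles $T_0,\dots,T_{\beta_i}\subset D_i$ such that consecutive ones meet, $a_i\in\operatorname{int}T_0$ and $b_i\in\operatorname{int}T_{\beta_i}$.

Choose $m$ so large that all these tiles, for all $i$, have generation at most $m$, and that the $n$ projected points of contact lie in distinct tiles of generation $m$. Let $\Gamma$ be the Hilbert polygon of Section \ref{sec:hilbert}, rerouted through these $n$ points.

Fix $i$. By (H), the arc $\Gamma$ cuts each $T_j$ into two disks. Consequently, two points of $T_j\setminus\Gamma$ can be joined by a polygonal path in $T_j$ that meets $\Gamma$ at most once. Also, a point of $\Gamma\cap T_j$ can be joined to any other point of $T_j$ by such a path whose interior avoids $\Gamma$.

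For $1\le j\le\beta_i$, choose $w_j\in T_{j-1}\cap T_j$ to be a corner of one of these two tiles, so that $w_j\notin\Gamma$. Join the points $a_i,w_1,\dots,w_{\beta_i},b_i$ in order, using the tiles $T_0,\dots,T_{\beta_i}$. The resulting path lies in $D_i$, and it meets $\Gamma$ in at most $\beta_i$ points other than its ends. Its image contains a simple arc $\gamma_i$ from $a_i$ to $b_i$, for which $k_i\le\beta_i+1$. Now apply Lemma \ref{lem:book}.
\end{proof}

\subsection{Random tiles}
To control the breaks we place the tiles at random, a device familiar from geometric approximation algorithms \cite{Arora}. Fix an integer $M$ and choose $u$ uniformly in $[0,1]$. Take a square grid of side $2^{M+u}$, with a uniformly random direction and a uniformly random translation. Consider the tiles of all its squares, and define breaks as before.

\begin{lem}\label{lem:random}
Let $D$ be an open disk of radius $r$, and let $\sigma$ be a segment of length $\rho<r$ starting at its center. The expected number of breaks of $\sigma$ with respect to $D$ is at most
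\[
\kappa\ln\frac r{r-\rho},\qquad\text{where}\quad\kappa=\frac4{\pi\ln2}\sqrt{\frac56}<1.68.
\]
\end{lem}
\begin{proof}
Write $\delta(x)$ for the distance from $x$ to $\partial D$. Fix $u$ and the direction of the grid, and consider the tiles of a given side $s=2^{M+u-k}$, where $k\ge0$. They form a uniformly translated square grid.

Their medians form two families of parallel lines with spacing $s$. If $\sigma$ makes an angle $\varphi$ with one family, then its crossings with that family have intensity $|\sin\varphi|/s$ per unit length. For the other family the intensity is $|\cos\varphi|/s$.

The translation along a family is uniform and independent of the translation across it. So a crossing point $x$ is uniformly placed on its median. Its distance to the farther end of that median is $ts$, with $t$ uniform in $[\frac12,1]$. The whole tile lies within distance $ws$ of $x$, where $w=\sqrt{1/4+t^2}$. If the tile is not contained in $D$, then $ws\ge\delta(x)$.

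The mean of $|\sin\varphi|+|\cos\varphi|$ is $4/\pi$. Hence, for fixed $u$, the expected number of breaks due to tiles of side $s$ is at most
\[
\frac4\pi\int_\sigma\frac{\mathbb P\bigl(ws\ge\delta(x)\bigr)}s\,dx .
\]
For any measurable $g\ge0$ we have
\[
\int_0^1\sum_{k\ge0}g(2^{M+u-k})\,du\le\frac1{\ln2}\int_0^\infty g(s)\,\frac{ds}s .
\]
Moreover,
\[
\int_0^\infty\mathbb P(ws\ge\delta)\,\frac{ds}{s^2}=\frac{\E w}\delta,
\qquad
\E w\le\sqrt{\tfrac14+\E t^2}=\sqrt{\tfrac14+\tfrac7{12}}=\sqrt{\tfrac56}.
\]
The expected total is therefore at most $\kappa\int_\sigma dx/\delta(x)=\kappa\ln\frac r{r-\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
Take a necklace with $n=\ball(L)$ balls and apply a uniformly random rotation about the origin. Independently, choose the random grid. Almost surely the necklace is in general position and none of the points $a_i,o_i,b_i$ lies on the boundary of a tile.

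If a spoke of $B_i$ makes an angle $\theta$ with the vertical, its projection has length $r_i\sin\theta$. The angle $\theta$ has density $\frac12\sin\theta$ on $[0,\pi]$. Integrating by parts,
\[
\E\ln\frac1{1-\sin\theta}
=\int_0^{\pi/2}\sin\theta\,\ln\frac1{1-\sin\theta}\,d\theta
=\int_0^{\pi/2}\frac{\cos^2\theta}{1-\sin\theta}\,d\theta=1+\frac\pi2 .
\]
The path $\sigma_i$ consists of the projections of two spokes. By Lemma \ref{lem:random},
\[
\E\sum_i(\beta_i+1)\le\bigl(1+\kappa(2+\pi)\bigr)n<9.64\,n,
\]
for every $M$.

All the disks $D_i$ stay in a fixed bounded set. If $M$ is large, then with probability at least $0.99$ their closures lie in the interior of a single square $S$ of the grid. On that event Lemma \ref{lem:route} applies. Thus $0.99\,\alpha(L)<9.64\,n$, and so $\alpha(L)<10n$.
\end{proof}

\begin{cor}\label{cor:alt}
Every nontrivial nonsplittable alternating link $L$ satisfies
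\[
\tfrac1{10}\bigl(\crn(L)+2\bigr)<\ball(L)\le5\crn(L).
\]
\end{cor}
\begin{proof}
The lower bound follows from Theorem \ref{thm:arc} and \eqref{eq:alt}. The upper bound is the main theorem of \cite{RR1}.
\end{proof}

For an arbitrary link, the same argument gives a lower bound on the ball number that can be computed from the Kauffman polynomial.

\section{The crossing number of a necklace}\label{sec:cr}
Without alternation there is no linear lower bound. We find the correct exponent by adapting the argument of Buck and Simon \cite{BS}, charging each crossing to the smaller of the two balls involved.

\begin{thm}\label{thm:cr}
Every link $L$ satisfies $\crn(L)\le C\ball(L)^{4/3}$. The exponent $4/3$ cannot be lowered.
\end{thm}
\begin{proof}
Project the thread of a necklace with $n$ balls in a uniformly random direction. Almost surely the projection is regular, and any two spokes cross at most once. By the formula for the average crossing number \cite{FH}, two disjoint segments $e,f$ cross with probability at most
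\[
\frac1{2\pi}\int_f\int_e\frac{dy\,dx}{|x-y|^2}.
\]
It suffices to show that a given spoke $f$ has, on average, $O(n^{1/3})$ crossings with spokes of balls at least as large as its own. Normalize its ball to be the unit ball, and consider only the balls with $r_i\ge1$.

By Lemma \ref{lem:pack}, at most $216$ of them meet the ball of radius $2$ about the origin. They contribute $O(1)$ crossings. A point $y$ of any other ball satisfies $|x-y|\ge|y|/2$ for all $x\in f$. So the other balls contribute at most $C\sum_{k\ge2}4^{-k}\lambda(2^k)$, where $\lambda(R)$ is the total length of their spokes within distance $R$ of the origin.

Fix $R\ge4$. For each of these balls that comes within distance $R$ of the origin, put $\rho_i=\min(r_i,R)\ge1$. Then $\lambda(R)\le4\sum\rho_i$, and $\sum\rho_i^3\le27R^3$ by Lemma \ref{lem:pack}. Using $\rho_i\le\rho_i^3$ and H\"older's inequality, we get
\[
\sum\rho_i\le\min\bigl(27R^3,\,3Rn^{2/3}\bigr).
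\]
The contribution is therefore at most $C\sum_k\min(2^k,2^{-k}n^{2/3})=O(n^{1/3})$, as required.

For optimality we use the example of \cite{CKS}. Take two solid tori, linked once, whose length and width are of order $m$. Each contains $m^2$ disjoint polygons of the cubic lattice, of length $O(m)$, parallel to its core. Balls of diameter $1$ centered at their lattice points form a necklace of $O(m^3)$ balls. There are $m^4$ pairs of components with linking number $\pm1$, so the crossing number is at least $2m^4$.
\end{proof}

The lattice knots of Diao and Ernst \cite{DE} show that the exponent is also optimal for knots.

\section{Triangulations, volume and enumeration}\label{sec:tri}
In this section we use two standard tools of computational geometry: compressed octrees (see \cite{BEG}), and the vertices of bounding boxes as a substitute for the objects themselves \cite{deBerg}.

\begin{thm}\label{thm:tri}
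The thread of a necklace with $n$ balls is a subcomplex of a linear triangulation of a cube with at most $Cn$ tetrahedra.
\end{thm}
\begin{proof}
Circumscribe an axis-parallel cube about each ball, and call its vertices \emph{guards}. For a generic choice of axes the $8n$ guards are distinct. Choose an axis-parallel cube $\Omega$ containing all these cubes in its interior, so that no guard lies on the boundary of a dyadic subcube of $\Omega$.

\smallskip
\emph{Step 1: the cells.} Call a dyadic cube \emph{branching} if at least two of its eight children contain guards. There are fewer than $8n$ branching cubes. Let $\mathcal Q$ consist of $\Omega$, the branching cubes, and their children.

To each non-branching $Q\in\mathcal Q$ we associate a \emph{cell} with \emph{outer cube} $Q$. If $Q$ contains at most one guard, the cell is $Q$, and no other member of $\mathcal Q$ lies inside it. Otherwise let $Q'$ be the smallest dyadic cube containing all the guards of $Q$. The cell is then the closure of $Q\setminus Q'$, and $Q'$ is its \emph{inner cube}. In this case $Q'$ is branching and contains every member of $\mathcal Q$ strictly inside $Q$. It follows that there are $O(n)$ cells, that their interiors are disjoint, and that they cover $\Omega$.

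\smallskip
\emph{Step 2: each cell meets $O(1)$ balls.} Let $X$ be an axis-parallel cube of side $\ell$ containing at most one guard. A ball of diameter at most $\ell$ that meets $X$ has a guard in $X$, as one sees coordinate by coordinate. So there is at most one such ball. By Lemma \ref{lem:pack}, only $O(1)$ larger balls meet $X$.

It remains to cover a cell with an inner cube by $O(1)$ cubes without guards. Take a face of $Q'$ not contained in $\partial Q$, and let $g$ be its distance to the corresponding face of $Q$. Since the cubes are dyadic, $g$ is at least the side of $Q'$. Consider the points of $Q$ that lie on or beyond the plane of this face and are within $\ell^\infty$-distance $g$ of $Q'$. They form a box without guards. One side of this box is $g$ and the other two lie between $g$ and $3g$, so it is a union of nine cubes.

These boxes, at most six in number, cover the cell. Indeed, given a point of $Q\setminus Q'$, choose among the faces beyond which it lies one with the largest $g$.

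\smallskip
\emph{Step 3: $O(n)$ pairs of cells meet.} Fix a cell with outer cube $Q$ of side $\ell$. Suppose that it meets a cell $Z$ whose outer cube $Q^*$ has side at least $\ell$. Then the interior of $Z$ meets one of the at most $27$ dyadic cubes $X$ of side $\ell$ that meet $Q$. Such an $X$ lies in $Q^*$, but not in the inner cube of $Z$ if there is one. Hence $Q^*$ is the smallest member of $\mathcal Q$ containing $X$, and $X$ determines $Z$. So there are at most $27$ such cells $Z$, and the claim follows.

Also, a point lies in at most eight cells, because each cell containing it fills at least one of the eight octants near it.

\smallskip
\emph{Step 4: the triangulation.} Cut each cell by the face planes of its inner cube, if it has one. For each spoke meeting the cell, cut it also by two planes containing the spoke and by the two perpendicular planes through the ends of the spoke. By Steps 2 and 3, this divides $\Omega$ into $O(n)$ convex polytopes with the following properties. Each has $O(1)$ faces, only $O(n)$ pairs of them meet, and each point lies in $O(1)$ of them. The thread is a union of edges of these polytopes.

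Let $V$ be the set of vertices of all the nonempty intersections $P\cap P'$ of two polytopes, including the case $P=P'$. Then $|V|=O(n)$. Call \emph{panels} the two-dimensional intersections $P\cap P'$ and the facets that lie in $\partial\Omega$. Each $\partial P$ is a union of panels, and the relative interior of a panel meets no other panel.

Every side of a panel has its ends in $V$ and lies in an edge of a polytope. An edge of $P$ and an edge of $P'$ intersect in a face of $P\cap P'$, so if they meet in a single point, that point is in $V$. Subdividing the sides of the panels at the points of $V$ therefore gives an embedded graph, which contains the thread as a subgraph.

Cone the subdivided boundary of each panel from an interior point. Then cone the triangulated boundary of each polytope from an interior point. This gives a linear triangulation of $\Omega$. The number of triangles in the panels equals the number of incidences between panels and points of $V$, which is $O(n)$. Each tetrahedron contains one such triangle, and each triangle lies in at most two tetrahedra.
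\end{proof}

\begin{cor}\label{cor:vol}
The exterior of a link $L$ has a triangulation with at most $C\ball(L)$ tetrahedra. If $L$ is hyperbolic, then $\operatorname{vol}(S^3\setminus L)\le C\ball(L)$.
\end{cor}
\begin{proof}
Cone off $\partial\Omega$ to obtain $S^3$, subdivide barycentrically twice, and remove the open regular neighborhood of the thread. For the second assertion, recall that the hyperbolic volume is at most $v_3$ times the number of tetrahedra in any triangulation of the exterior, where $v_3$ is the volume of the regular ideal tetrahedron \cite[Chapter 6]{Thurston}.
\end{proof}

\begin{cor}\label{cor:count}
At most $C^n$ link types have ball number at most $n$. Consequently, there is $\varepsilon>0$ such that all but an exponentially small fraction of the prime knots $K$ with crossing number $N$ satisfy $\varepsilon N\le\ball(K)\le5N$.
\end{cor}
\begin{proof}
By a theorem of Chillingworth, every linear triangulation of a convex $3$-polytope is locally constructible. There are at most $C^t$ combinatorial types of locally constructible $3$-balls with at most $t$ tetrahedra. Both statements are in \cite{BZ}, which extends a counting theorem of Durhuus and Jonsson. Such a ball has at most $2^{6t}$ sets of edges, and each determines at most one link up to mirror image. Theorem \ref{thm:tri} now gives the first assertion.

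Ernst and Sumners \cite{ES} showed that there are at least $c\,2^N$ prime knots with crossing number $N\ge3$. Choose $\varepsilon$ with $C^\varepsilon<2$, and use \cite{RR1} for the upper bound.
\end{proof}

\section{Equal and unequal balls}\label{sec:gap}
Let $\pearl(L)$ be the least number of balls in a necklace representation of $L$ whose balls all have the same radius. Recall that $\Rop(L)$ is the least length of a representative of $L$ with an embedded normal tube of radius $1$.

\begin{thm}\label{thm:gap}
There are nonsplittable links $L$ with arbitrarily large ball number such that
\[
\min\bigl(\pearl(L),\Rop(L)\bigr)\ge c\ball(L)\bigl(\log\ball(L)\bigr)^{1/3}.
\]
\end{thm}

The links are modeled on a three-dimensional version of Leighton's tree of meshes \cite{Leighton}.

\subsection{A tower of cubes}
A \emph{block of order $j$} is an axis-parallel cube divided into $2^j\times2^j\times2^j$ equal cubes, called \emph{bricks}. Fix $h\ge2$ and start with one block of order $h$. Divide the top face of each block of order $j\ge2$ into $16$ equal squares, and choose eight of them. On each chosen square place a block of order $j-1$ having that square as its base. These eight blocks are the \emph{children} of the given block, and their bricks have half the side of its bricks.

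The blocks have disjoint interiors. There are $8^{h-j}$ blocks of order $j$, for $1\le j\le h$, and $N=h8^h$ bricks in all.

Let $G_h$ be the graph whose vertices are the bricks. Two bricks are adjacent if they belong to the same block and share a face, or if one is a brick of a child standing on the other. This graph is connected, and its degrees are at most $9$.

\begin{lem}\label{lem:wire}
Let $f$ map the bricks to points of $\R^3$ at mutual distances at least $1$. Then
\[
W:=\sum_{vv'\in E(G_h)}|f(v)-f(v')|\ge cNh^{1/3}.
\]
\end{lem}
\begin{proof}
Let $W_j$ be the part of the sum coming from edges with an end in a block of order $j$, so that $\sum W_j\le2W$. Let $X_h$ be the initial block, and let $X_{j-1}$ be a uniformly random child of $X_j$. Given these blocks, choose bricks $v_j\in X_j$ uniformly and independently. For $j\ge2$ put $d_j=\E|f(v_j)-f(v_{j-1})|$.

To bound $d_j$, condition on $X_j$ and $X_{j-1}$, and put $m=2^j$. Choose uniformly one of the $m^2/4$ edges between these two blocks. Its end in $X_j$ is uniform in a patch of $\frac m4\times\frac m4$ bricks. Its end in $X_{j-1}$ is uniform in the bottom layer. Join these ends to $v_j$ and $v_{j-1}$ respectively, moving first vertically, then in the $x$-direction, then in the $y$-direction.

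The resulting path uses any given edge with probability at most $16/m^2$. Indeed, in $X_j$ the probabilities for the three directions are at most $16/m^2$, $4/m^2$ and $1/m^2$, and for all other edges they are at most $4/m^2$. A given block of order $j$ equals $X_j$ with probability $8^{j-h}$. Hence
\begin{equation}\label{eq:dj}
d_j\le16\cdot2^j\,8^{-h}\,(W_j+W_{j-1}).
\end{equation}

Now fix $j\ge2$ and choose $I$ uniformly in $\{1,\dots,j-1\}$. Given $X_j$ and $v_j$, the brick $v_I$ is uniform among the $(j-1)8^j$ bricks of the descendants of $X_j$. A ball of radius $R$ contains at most $(2R+1)^3$ points of the image of $f$, and $|f(v_j)-f(v_I)|\ge1$. Therefore
\[
c\,(j-1)^{1/3}\,2^j\le\E|f(v_j)-f(v_I)|\le d_2+\dots+d_j .
\]
Divide by $2^j$, sum over $2\le j\le h$, and use \eqref{eq:dj}. This gives $c\,h^{4/3}\le128\cdot8^{-h}W$.
\end{proof}

\subsection{The links}
\begin{proof}[Proof of Theorem \ref{thm:gap}]
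Mark ten points on the boundary of the unit cube: the centers of the six faces, and the centers of the four quarters of the top face. Choose a polygonal circle $J$ in the interior. For each marked point choose a \emph{lasso}, consisting of a small meridian of $J$ and an arc joining it to that point through the interior. We take $J$ and the ten lassos to be pairwise disjoint, and we fix pairwise disjoint neighborhoods of them in the cube. Copy this pattern into every brick $v$ by a homothety, and let $J_v$ be the copy of $J$.

For an edge $e=vv'$ of $G_h$, the center of the common part of the two boundaries is a marked point of both bricks. The two lassos ending there join up. In the interior of the union of their neighborhoods, choose a simple closed curve $K_e$ that runs along the two arcs and once around each meridian. It has linking number $\pm1$ with both $J_v$ and $J_{v'}$.

Approximate $J_v$ and $K_e$, within their neighborhoods and without changing their homotopy classes there, by simple polygons in fine cubic lattices. Balls centered at the lattice points, with diameter equal to the mesh, turn these polygons into closed chains lying in the same neighborhoods. Up to homothety there is one type of brick and there are seven types of edges. Using the same chain for each type, we obtain a necklace of $O(N)$ balls. Let $L_h$ be the link it represents. The linking numbers and the connectedness of $G_h$ show that $L_h$ is nonsplittable. It has at least $N$ components, so $N\le\ball(L_h)\le CN$.

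Now take any realization of $L_h$, either as the thread of $\Lambda$ balls of diameter $1$, or as a curve of length $\Lambda$ with an embedded tube of radius $1$. In both cases its length is $\Lambda$. Choose a point $f(v)$ on the component corresponding to $J_v$, taking the center of a ball in the first case. These points are at mutual distances at least $1$.

Two components with nonzero linking number cannot be separated by a plane, so their convex hulls meet. For $e=vv'$, the distance $|f(v)-f(v')|$ is therefore at most the sum of the lengths of the components corresponding to $J_v$, $K_e$ and $J_{v'}$. Summing over the edges gives $W\le9\Lambda$. By Lemma \ref{lem:wire}, $\Lambda\ge cNh^{1/3}$. Since $\ball(L_h)\le CN$ and $\log\ball(L_h)\le Ch$, the theorem follows.
\end{proof}

We do not know whether the ratio $\pearl(L)/\ball(L)$ is always bounded by a power of $\log\ball(L)$. Nor do we expect the factor $10$ in Theorem \ref{thm:arc} to be optimal. It is too large to give information about small links such as the trefoil.

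\end{document}
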